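\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Finite presentability is not geometric]{Finite presentability is not \\ a geometric property of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Gray and Kambites asked whether finite presentability is a quasi-isometry
invariant, or even an isometry invariant, of finitely generated monoids. We
show that it is neither. Our main result gives a finitely presented monoid,
and uncountably many monoids which are not finitely presented, all having the
same left and the same right Cayley graph. We also show that neither finite
presentability nor, among finitely presented monoids, solvability of the word
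problem is a quasi-isometry invariant of right cancellative monoids.
\end{abstract}

\section{Introduction}\label{sec_intro}

The \v{S}varc-Milnor Lemma says that a group is quasi-isometric to any space on
which it acts suitably. It is useful because the quasi-isometry type of a
group carries algebraic information. The basic examples are that it determines
whether the group is \textit{finitely presented} and, if so, whether the
\textit{word problem} is solvable (see \cite{Alonso90,delaHarpe00}).

Gray and Kambites \cite{GK_semimetric,GK_svarc} extended quasi-isometry to
spaces with asymmetric distances, and proved a \v{S}varc-Milnor Lemma for
monoids acting on such spaces by isometric embeddings. It then becomes
important to know what the resulting geometry says about a monoid, and finite
presentability is the first test. They showed that it is a quasi-isometry
invariant of monoids with finitely many left and right ideals
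\cite{GK_semimetric}, and of left cancellative monoids \cite{GK_fp}. For
finitely presented left cancellative monoids, the same is true of solvability
of the word problem \cite{GK_fp}.

Some properties are known to be invisible in the Cayley graph of a general
monoid. Gray, Malheiro and Pride \cite{GMP11} found monoids with isometric
Cayley graphs of which only one has finite derivation type, or a finite
complete rewriting system. Gray and Kambites \cite{GK_fp} found uncountably
many monoids with a common Cayley graph, only some of which have solvable word
problem. Neither construction separates finitely presented monoids from the
rest. The introduction to \cite{GK_fp} leaves open whether finite
presentability is a quasi-isometry invariant of finitely generated monoids in
general, and whether it is even an isometry invariant.

We answer both questions in the negative. Our main result
(Theorem~\ref{thm_main}) gives a finitely presented monoid $M$ and
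$2^{\aleph_0}$ monoids $N$ which are not finitely presented, each with a
\textit{single} bijection $M \to N$ that is an isomorphism of both the left and
the right Cayley graphs. All of these monoids act on the binary tree in the
manner required by the \v{S}varc-Milnor Lemma of \cite{GK_svarc}.

One might hope to recover invariance by assuming cancellativity on the other
side, which ensures that the Cayley graph has bounded degree. We show that both
theorems of \cite{GK_fp} fail for right cancellative monoids
(Theorems~\ref{thm_rightfp} and~\ref{thm_rightwp}). In the positive direction,
a left cancellative monoid inherits a finite presentation from \textit{any}
finitely presented monoid quasi-isometric to it (Corollary~\ref{cor_leftcanc}),
and finitely presented monoids with \textit{isometric} Cayley graphs have
equally hard word problems (Proposition~\ref{prop_growth}). These two facts
rule out the obvious ways of strengthening the examples. Our methods are
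elementary. They do not settle the related question in \cite{GK_amen}, of
whether left amenability is determined by the left and right quasi-isometry
types together.

There are four further sections. Section~\ref{sec_prelim} fixes terminology,
and Section~\ref{sec_positive} contains the positive results.
Section~\ref{sec_right} deals with right cancellative monoids. In
Section~\ref{sec_main} we prove the main theorem and derive some corollaries.

\section{Cayley Graphs and Quasi-Isometry}\label{sec_prelim}

Let $M$ be a monoid with a finite generating set $A$. The \textit{right Cayley
graph} $\Gamma_r(M,A)$ has vertex set $M$, and a directed edge from $m$ to $ma$
for each $m \in M$ and $a \in A$. The \textit{left Cayley graph}
$\Gamma_l(M,A)$ has instead an edge from $m$ to $am$. An \textit{isomorphism}
of Cayley graphs must respect directions, loops and multiple edges, but need not
respect the generators labelling the edges. All paths are directed. We write
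$d(m,n)$ for the length of a shortest path from $m$ to $n$, or $\infty$ if there
is none. This is a \textit{semimetric} in the sense of \cite{GK_svarc}.

A map $f : X \to Y$ of semimetric spaces is a \textit{quasi-isometry} if there
are finite constants $\lambda \geq 1$ and $\epsilon, \mu > 0$ such that
\[
\frac{1}{\lambda}\, d(x,x') - \epsilon \leq d(f(x),f(x')) \leq \lambda\, d(x,x') + \epsilon
\]
for all $x,x' \in X$, and for each $y \in Y$ there is an $x \in X$ with
$d(f(x),y) \leq \mu$ and $d(y,f(x)) \leq \mu$. Two finitely generated monoids
are \textit{quasi-isometric} if their right Cayley graphs are, and \textit{left
quasi-isometric} if their left Cayley graphs are. Neither notion depends on the
generating sets \cite{GK_semimetric}. An isomorphism of graphs is an isometry.
A bijection between the vertex sets of two graphs is \textit{bi-Lipschitz} if it
and its inverse take the ends of every edge to points joined by a path of
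bounded length. Such a bijection is a quasi-isometry.

We shall use two standard facts about presentations. First, let $\rho$ be the
congruence on a finitely generated monoid $S$ generated by a set $R$ of pairs.
If $S/\rho$ is finitely presented then some finite subset of $R$ generates
$\rho$. Conversely, if $S$ is finitely presented and $R$ is finite, then
$S/\rho$ is finitely presented.

Second, the \textit{Dehn function} $\delta$ of a finite presentation takes $n$
to the greatest number of applications of relations needed to connect two equal
words of total length at most $n$. The word problem is solvable exactly if
$\delta$ has a computable upper bound.

The \textit{degree} of a decision problem means its Turing degree. The degree of
the word problem of a finitely generated monoid is an isomorphism invariant.

\section{What the Cayley Graph Determines}\label{sec_positive}

We begin with the part of finite presentability which is geometric for all
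monoids. The proof adapts the argument in \cite{GK_fp} that
quasi-simple-connectedness is a quasi-isometry invariant. The Cayley graph of a
finitely presented monoid need not be quasi-simply-connected \cite{GK_fp}. We
avoid this difficulty by using only paths which start at the identity.

\begin{theorem}\label{thm_positive}
Let $N$ be a finitely generated monoid quasi-isometric to a finitely presented
monoid $M$. Then $N$ has a finitely presented quotient through which every
homomorphism from $N$ to a left cancellative monoid factors.
\end{theorem}
\begin{proof}
Let $\langle A \mid R \rangle$ be a finite presentation for $M$, with Dehn
function $\delta$, and let $B$ be a finite generating set for $N$. Let
$f : M \to N$ be a quasi-isometry. For each $n \in N$ choose $g(n) \in M$ such
that $fg(n)$ is within distance $\mu$ of $n$ in both directions. Then
$d(fg(n),fg(nb)) \leq 2\mu+1$ for $b \in B$, so $d(g(n),g(nb))$ is bounded.

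Hence, for some constant $\kappa$, we may extend $f$ and $g$ to paths by sending
each edge to a chosen path of length at most $\kappa$ between the images of its
ends. We may also choose paths $\sigma_n$ of length at most $\kappa$ from
$fg(n)$ to $n$. Fix paths $\alpha$ from $1$ to $g(1)$ in $\Gamma_r(M,A)$ and
$\beta$ from $1$ to $f(1)$ in $\Gamma_r(N,B)$. Put $\gamma = \beta f(\alpha)$,
which is a path from $1$ to $fg(1)$.

Let $k$ be at least $\kappa^2 + 2\kappa + 1$, at least $|\gamma| + \kappa$, and
at least $\kappa(|u|+|v|)$ for every relation $u = v$ in $R$. A \textit{move} on
a path in $\Gamma_r(N,B)$ replaces a subpath by another with the same ends,
where the two have total length at most $k$.

\begin{claim}
Two paths $p$ and $q$ from $1$ to the same vertex $n$, of total length $l$, are
connected by at most $\delta(\kappa l + 2|\alpha|) + l + 2$ moves.
\end{claim}
\begin{proof}[Proof of Claim]
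Write $p = e_1 \cdots e_r$, where the edge $e_i$ runs from $n_{i-1}$ to $n_i$,
and consider the path $\gamma \, fg(p) \, \sigma_n$. For $i = r, \dots, 1$ in
turn, replace $fg(e_i) \sigma_{n_i}$ by $\sigma_{n_{i-1}} e_i$. Then delete the
closed path $\gamma \sigma_{n_0}$. This reaches $p$ in $|p|+1$ moves. In the
same way, $\gamma \, fg(q) \, \sigma_n$ is connected to $q$ by $|q|+1$ moves.

The paths $\alpha g(p)$ and $\alpha g(q)$ both run from $1$ to $g(n)$, so their
labels are equal in $M$. They are therefore connected by at most
$\delta(\kappa l + 2|\alpha|)$ applications of relations from $R$, and $f$ turns
each application into a move. Adding $\beta$ at the start and $\sigma_n$ at the
end, we connect $\gamma \, fg(p) \, \sigma_n$ to $\gamma \, fg(q) \, \sigma_n$
as required.
\end{proof}

Let $R'$ be the finite set of pairs $(u,v)$ of words over $B$ such that
$|u|+|v| \leq k$ and $nu = nv$ for some $n \in N$. A move changes the label of a
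path by a relation from $R'$. By the claim, words which are equal in $N$ are
equal in $\langle B \mid R' \rangle$, so this monoid is a quotient of $N$. If
$h$ is a homomorphism from $N$ to a left cancellative monoid, then $nu = nv$
implies $h(u) = h(v)$. Hence $h$ factors through $\langle B \mid R' \rangle$.
\end{proof}

In particular, the universal group of $N$ is finitely presented. We also obtain
the main theorems of \cite{GK_fp} with a hypothesis on only one of the two
monoids.

\begin{corollary}\label{cor_leftcanc}
Let $N$ be a finitely generated left cancellative monoid quasi-isometric to a
finitely presented monoid $M$. Then $N$ is finitely presented. If $M$ has
solvable word problem then so does $N$.
\end{corollary}
\begin{proof}
The identity map of $N$ factors through $\langle B \mid R' \rangle$, so this is
a presentation for $N$. By the claim above, its Dehn function is at most
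$\delta(\kappa l + 2|\alpha|) + l + 2$ at each $l$.
\end{proof}

The next result rests on the familiar link between the word problem and growth.

\begin{proposition}\label{prop_growth}
Finitely presented monoids with isometric right Cayley graphs have word problems
of the same degree.
\end{proposition}
\begin{proof}
In either monoid, let $D_n$ be the set of elements at distance at most $n$ from
$1$. The elements at distance at most $n$ from $m$ form the set $mD_n$, and
$|mD_n| \leq |D_n|$. So $|D_n|$ is the greatest size of an out-ball of radius
$n$, which is an isometry invariant.

A solution to the word problem lets us compute $|D_n|$. Conversely, given
$|D_n|$, we enumerate consequences of the relations until the words of length at
most $n$ fall into exactly $|D_n|$ classes. At that point we know all the
equalities between these words. Thus the word problem has the same degree as the
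function $n \mapsto |D_n|$.
\end{proof}

\section{Right Cancellative Monoids}\label{sec_right}

Let $G$ be a group with a finite generating set $A$ closed under inversion.
Suppose that $G$ acts transitively on the right of a set $Y$, and let $H$ be the
stabiliser of a point $y_0$. The \textit{Schreier graph} of the action has an
edge from $y$ to $ya$ for each $y \in Y$ and $a \in A$.

We define a monoid $G[Y]$ whose elements are the tuples $(g, y_1, \dots, y_k)$
with $k \geq 0$, $g \in G$ and $y_i \in Y$. To multiply such a tuple on the
right by $(h, z_1, \dots, z_l)$, let $h$ act on its last entry (by right
multiplication if $k = 0$) and then append $z_1, \dots, z_l$. This operation is
associative. Identifying $g$ with $(g)$ and putting $x = (1,y_0)$, we have
\[
g_0 x g_1 x \cdots x g_k = (g_0, y_0 g_1, \dots, y_0 g_k).
\]
Hence $G[Y]$ is generated by $A \cup \{x\}$, and is the quotient of the free
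product $G * \{x\}^*$ by the relations $xh = x$ for $h \in H$.

\begin{proposition}\label{prop_schreier}
Suppose that $G$ is finitely presented and has solvable word problem.
\begin{itemize}
\item[(i)] $G[Y]$ is right cancellative.
\item[(ii)] $G[Y]$ is finitely presented if and only if $H$ is finitely generated.
\item[(iii)] The word problem for $G[Y]$ has the same degree as the membership
problem for $H$ in $G$.
\item[(iv)] Consider two transitive actions of $G$ on $Y$, with the same point
$y_0$. If the identity map of $Y$ is an isomorphism between their Schreier
graphs, then the identity map on tuples is an isomorphism between the right
Cayley graphs of the two monoids. The same holds for bi-Lipschitz maps in place
of isomorphisms.
\end{itemize}
\end{proposition}
\begin{proof}
Right multiplication by an element of $G$ is bijective, and right multiplication
by $x$ appends $y_0$ and so is injective. This proves (i).

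Imposing on $G * \{x\}^*$ the relations $xh = x$, for $h$ in a subset of $G$
generating a subgroup $H_0$, gives the monoid $G[H_0 \backslash G]$. In this
monoid $xh = x$ holds exactly if $h \in H_0$. So finitely many of the defining
relations of $G[Y]$ suffice exactly if $H$ is finitely generated, which proves
(ii).

Two products $g_0 x g_1 \cdots x g_k$ and $g'_0 x g'_1 \cdots x g'_l$ are equal
exactly if $k = l$, $g_0 = g_0'$ and $Hg_i = Hg_i'$ for $1 \leq i \leq k$.
Conversely, $h \in H$ exactly if $xh = x$. This proves (iii).

For (iv), the edges labelled $x$ and the edges between tuples of length one are
the same in the two monoids. Every other edge moves the last entry of a tuple
along an edge of the Schreier graph, and leaves the remaining entries unchanged.
\end{proof}

We now exhibit one graph which is a Schreier graph for many different actions.
The device of letting an arbitrary set choose between two relations with the
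same effect on the Cayley graph comes from the examples in \cite{GK_fp}.

\begin{theorem}\label{thm_rightfp}
There are a right cancellative monoid $M$ with a finite complete rewriting
system, and finitely generated right cancellative monoids $N_X$ for
$X \subseteq \mathbb{N}$, such that
\begin{itemize}
\item[(i)] $M$ and all the $N_X$ have isomorphic right Cayley graphs;
\item[(ii)] no $N_X$ is finitely presented; and
\item[(iii)] the word problem for $N_X$ has the degree of $X$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $F$ be the free group on $a, b, t$. Let $G$ be the direct product of $F$ and
an infinite cyclic group $\langle s \rangle$, with
$A = \{a,b,t,s\}^{\pm 1}$. Let $Y = \mathbb{Z} \times \mathbb{Z}/2$ and
$y_0 = (0,0)$. We say that a generator \textit{shifts} the point $(n,i)$ if it
takes it to $(n+1,i)$, and \textit{flips} it if it takes it to $(n,i+1)$.

In the first action, $s$ shifts every point, $a$ flips every point, and $b$ and
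$t$ act trivially. Let $M$ be the resulting monoid $G[Y]$. It satisfies the
rules
\begin{gather*}
uu^{-1} \to 1, \qquad s^{\pm 1} v \to v s^{\pm 1}, \\
xw \to x, \qquad xaw \to xa, \qquad xa^{-1} \to xa, \qquad xaa \to x,
\end{gather*}
for $u \in A$, $v \in \{a,b,t\}^{\pm 1}$ and $w \in \{b,t\}^{\pm 1}$. These
decrease the shortlex order if we take $a < a^{-1}$ and make $s^{\pm 1}$ the
greatest letters. An irreducible word consists of a reduced word in $F$, then a
power of $s$, and then factors $x a^i s^n$ with $i \in \{0,1\}$ and
$n \in \mathbb{Z}$. Distinct such words represent distinct elements, so the
rules form a finite complete rewriting system for $M$.

Given $X$, define a second action in which $t$ shifts every point and $s$ acts
trivially. If $n \in X$ then $a$ flips $(n,i)$ and $b$ fixes it. Otherwise $b$
flips it and $a$ fixes it. Let $N_X$ be the resulting monoid.

In each of these actions the vertex $(n,i)$ has one edge to $(n+1,i)$, one to
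$(n-1,i)$, two to $(n,i+1)$, and four loops. So the actions are transitive, and
(i) follows from Proposition~\ref{prop_schreier}(iv).

The stabiliser of $y_0$ in the second action is $K \times \langle s \rangle$,
where $K$ is its stabiliser in $F$. The free group $K$ has infinite rank,
because the Schreier graph for $F$ has a loop at every vertex. This gives (ii).
Finally, the second action can be computed from $X$, while $t^n b t^{-n}$ fixes
$y_0$ exactly if $n \in X$. This gives (iii).
\end{proof}

By the dual of Corollary~\ref{cor_leftcanc}, no example of this kind can also
have quasi-isometric left Cayley graphs.

To treat the word problem we need two classical results. Boone \cite{Boone66}
proved that every recursively enumerable degree is the degree of the word
problem of some finitely presented group. Mihailova \cite{Mihailova58} proved
that if $F$ is a free group of finite rank and $F \to Q$ is a surjection onto a
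finitely presented group, then the pairs of elements with the same image in $Q$
form a finitely generated subgroup of $F \times F$. Membership of this subgroup
clearly has the degree of the word problem for $Q$.

\begin{theorem}\label{thm_rightwp}
For each recursively enumerable degree there are quasi-isometric, finitely
presented, right cancellative monoids $M$ and $N$ such that $M$ has solvable
word problem and $N$ has word problem of the given degree.
\end{theorem}
\begin{proof}
By the results just quoted, there are a direct product $P$ of two free groups of
finite rank, and a finitely generated subgroup $L \leq P$ whose membership
problem has the given degree. Choose a free group $\Phi$ of finite rank and a
surjection $\theta : \Phi \to L$. Let
$T = \langle t \rangle \times \langle z \rangle$, where $t$ has infinite order
and $z$ has order $2$, and put
\[
D = P * T, \qquad G = \Phi \times D.
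\]
Then $G$ is finitely presented and has solvable word problem. We generate it by
$t$, $z$, finite generating sets of $\Phi$ and $P$, and their inverses. We shall
define two actions of $G$ on the set $D$, taking $y_0 = 1$.

The first is $d \cdot (\phi,e) = \theta(\phi)^{-1} d e$. It is transitive, and
the stabiliser of $1$ is $H = \{ (\phi, \theta(\phi)) \mid \phi \in \Phi \}$.
This subgroup is finitely generated and has solvable membership problem. So the
resulting monoid $M$ is finitely presented and has solvable word problem.

The second action, written $\circ$, differs from the first only in the way that
$T$ acts on the subset $Z = LT$ of $D$. Define a bijection
$\beta : T \to \mathbb{Z}$ by $\beta(t^n z^i) = 2n+i$ for $i \in \{0,1\}$. For
$\ell \in L$ and $\tau \in T$ put
\[
(\ell \tau) \circ t = \ell \, \beta^{-1}(\beta(\tau)+1), \qquad
(\ell \tau) \circ z = \ell \tau.
\]
This gives an action of $T$ on $D$, and hence an action of $P * T$. It commutes
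with left multiplication by $L$, so we obtain an action of $G$.

For $d \in Z$ we have $d \circ t^{\pm 1} \in \{ dz, dt^{\pm 1}z \}$. Conversely,
$d t^{\pm 1} = d \circ t^{\pm 2}$, and $dz$ is one of $d \circ t$ and
$d \circ t^{-1}$. Hence the second action is transitive, and the identity map is
bi-Lipschitz between the two Schreier graphs. By
Proposition~\ref{prop_schreier}(iv), the monoid $N$ given by the second action
is quasi-isometric to $M$.

\begin{claim}
The stabiliser of $1$ in the second action is $K = \langle H, z \rangle$.
\end{claim}
\begin{proof}[Proof of Claim]
Certainly $K$ fixes $1$. For the reverse inclusion, write each $d \in D$ in the
unique form $p \tau w$, where $p \in P$, $\tau \in T$, and either $w = 1$, or
$\tau \neq 1$ and the free product normal form of $w$ begins with a non-trivial
element of $P$. Put
\[
\overline{d} = \begin{cases}
p \, t^{\beta(\tau)} w & \text{if } p \in L, \\
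d & \text{otherwise.}
\end{cases}
\]
We check that
\begin{equation}\label{eqn_bar}
\overline{d \circ g} = \overline{d} \cdot g
\end{equation}
for every generator $g$, except when $g = z$ and $d \in Z$.

A generator of $\Phi$ changes only $p$, and does not affect whether $p \in L$. A
generator of $P$ changes only $w$ if $\tau \neq 1$. If $\tau = 1$ it changes
only $p$, and then both $d$ and its image are unaffected by the bar. A generator
of $T$ changes only $w$ if $w \neq 1$. If $w = 1$ and $p \notin L$ it changes
only $\tau$, and again the bar has no effect. In each of these cases
\eqref{eqn_bar} follows. In the remaining case $d \in Z$, and \eqref{eqn_bar}
for $g = t^{\pm 1}$ is the definition of $\circ$.

Since $H \leq K$, the map $\pi : d \mapsto K(1,d)$ is equivariant from the first
action to $K \backslash G$. If $d = \ell \tau \in Z$ then
$\overline{d} z = (\ell z \ell^{-1}) \overline{d}$. Choosing $\phi$ with
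$\theta(\phi) = \ell$, we have
\[
(1, \ell z \ell^{-1}) = (\phi,\ell)(1,z)(\phi,\ell)^{-1} \in K,
\]
so $\pi(\overline{d} \cdot z) = \pi(\overline{d}) = \pi(\overline{d \circ z})$.
Together with \eqref{eqn_bar}, this shows that $d \mapsto \pi(\overline{d})$ is
equivariant from the second action to $K \backslash G$. It takes $1$ to $K$, so
the stabiliser of $1$ is contained in $K$.
\end{proof}

Thus the stabiliser is finitely generated, and $N$ is finitely presented. The
second action can be computed using the membership problem for $L$. Conversely,
for $p \in P$, the element $p z p^{-1}$ fixes $1$ exactly if $p \circ z = p$,
that is, exactly if $p \in L$. By Proposition~\ref{prop_schreier}(iii), the word
problem for $N$ has the given degree.
\end{proof}

Proposition~\ref{prop_growth} shows that, for non-zero degrees, quasi-isometry
cannot be replaced here by isometry.

\section{Monoids with the Same Left and Right Cayley Graphs}\label{sec_main}

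In this section we prove the main theorem. Our monoids map onto a given monoid
with finite fibres, and are coextensions of the kind studied by Leech
\cite{Leech75}. We take whole fibres as generators, so that the Cayley graphs
record only the sizes of the fibres. Dyubina \cite{Dyubina00} used the same
principle for wreath products of groups, and quasi-isometries arising from
congruences with bounded classes appear in \cite{GK_semimetric}. The new point
is that fibres of the same sizes can be produced by finitely many relations in
one monoid, and only by infinitely many in another.

Let $B$ be a monoid with a finite generating set $A$ containing $1$. Let $V$ be
a finite abelian group, and let $b \mapsto \alpha_b$ be a homomorphism from $B$
to $\operatorname{Aut}(V)$. The semidirect product $V \rtimes B$ has
multiplication
\[
(v,b)(v',b') = (v + \alpha_b(v'), bb').
\]
We call a family $W = (W_b)_{b \in B}$ of subgroups of $V$ \textit{admissible} if
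\[
W_b \subseteq W_{bb'} \quad \text{and} \quad \alpha_{b'}(W_b) \subseteq W_{b'b}
\]
for all $b, b' \in B$. These conditions ensure that identifying $(v,b)$ with
$(v+w,b)$, for all $w \in W_b$, defines a congruence $\rho_W$. We write
$E(\alpha,W)$ for the quotient monoid. It maps onto $B$, and its
\textit{fibre} over $b$ is $V/W_b$. As generating set we take the union of the
fibres over the elements of $A$.

We say that $W$ is \textit{generated} by a set $R \subseteq V \times B$ if it is
the smallest admissible family with $v \in W_b$ for all $(v,b) \in R$.

\begin{proposition}\label{prop_extension}
Let $W$ be admissible for $\alpha$.
\begin{itemize}
\item[(i)] The projection $E(\alpha,W) \to B$ is a quasi-isometry of both the
left and the right Cayley graphs.
\item[(ii)] Let $W'$ be admissible for a second homomorphism
$\alpha' : B \to \operatorname{Aut}(V)$, with $|W'_b| = |W_b|$ for all $b$. Then
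every bijection $E(\alpha,W) \to E(\alpha',W')$ which respects the projections
is an isomorphism of both the left and the right Cayley graphs.
\item[(iii)] If $E(\alpha,W)$ is finitely presented then $W$ is generated by a
finite set. The converse holds if $B$ is finitely presented.
\end{itemize}
\end{proposition}
\begin{proof}
Fix the element $m$ represented by $(v,b)$, and fix $a \in A$. Multiplying $m$
on the right by the generators over $a$ gives the map
\[
V/W_a \to V/W_{ba}, \qquad v' \mapsto v + \alpha_b(v').
\]
This is a surjective homomorphism followed by a translation. So these generators
give exactly $|W_{ba}|/|W_a|$ edges from $m$ to each element over $ba$.
Multiplying $m$ on the left gives the map
\[
V/W_a \to V/W_{ab}, \qquad v' \mapsto v' + \alpha_a(v),
\]
and hence exactly $|W_{ab}|/|W_a|$ edges from $m$ to each element over $ab$.

Thus, in either Cayley graph, the number of edges from one vertex to another
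depends only on their images in $B$ and the orders of the subgroups in $W$. This
proves (ii). Since $1 \in A$, it also follows that distinct elements over $b$
and $b'$ are at distance $\max(1, d(b,b'))$, which proves (i).

For (iii), let $R \subseteq V \times B$ generate the family $U$, and let $\rho$
be the congruence on $V \rtimes B$ generated by the pairs $((v,b),(0,b))$ for
$(v,b) \in R$. We show that $\rho = \rho_U$. Clearly $\rho \subseteq \rho_U$.
For the reverse inclusion, put
\[
U'_b = \{ v \in V \mid (v,b) \mathrel{\rho} (0,b) \}.
\]
Left multiplication by elements $(v',1)$ shows that $U'_b$ is a subgroup, and
that $\rho$ relates $(v'+v,b)$ to $(v',b)$ whenever $v \in U'_b$. Multiplication
by $(0,b')$ on either side shows that $U'$ is admissible. Hence
$U_b \subseteq U'_b$ for all $b$, and $\rho_U \subseteq \rho$.

Now $V \rtimes B$ is finitely generated. If $B$ is finitely presented then
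$V \rtimes B$ is presented by the relations of $B$, the multiplication table of
$V$, and the relations $av = \alpha_a(v) a$ for $a \in A$ and $v \in V$. So
(iii) follows from the facts recalled in Section~\ref{sec_prelim}.
\end{proof}

\begin{theorem}[Finite Presentability is not an Isometry Invariant]\label{thm_main}
Let $M$ be the monoid with generators $e_1, e_2, e_3, c, x$ and relations
\[
e_i^2 = 1, \quad e_i e_j = e_j e_i, \quad c e_i = e_i c, \quad
x e_i = e_{i+1} x, \quad e_1 x = x,
\]
with indices taken modulo $3$. There are finitely generated monoids $N_X$, for
$X \subseteq \mathbb{N}$, such that
\begin{itemize}
\item[(i)] for suitable finite generating sets there is a bijection $M \to N_X$
which is an isomorphism of both the left and the right Cayley graphs;
\item[(ii)] no $N_X$ is finitely presented; and
\item[(iii)] the word problem for $N_X$ has the degree of $X$.
\end{itemize}
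In particular, the $N_X$ fall into $2^{\aleph_0}$ isomorphism classes.
\end{theorem}
\begin{proof}
Let $B$ be the free monoid on $c$ and $x$, with $A = \{1,c,x\}$. Let $V$ be the
vector space over $\mathbb{Z}/2$ with basis $e_1, e_2, e_3$. For $w \in B$, let
$k(w)$ be the number of occurrences of $x$ in $w$, or $3$ if there are more than
three.

Let $\alpha_c$ be the identity, let $\alpha_x(e_i) = e_{i+1}$, and put
\[
U_w = \langle e_i \mid 1 \leq i \leq k(w) \rangle.
\]
This family is admissible for $\alpha$. Any admissible family which contains
$e_1$ at the word $x$ must contain $\alpha_u(e_1)$ at each word $uxu'$, and
$\alpha_u(e_1) = e_{j+1}$ when $u$ has $j$ occurrences of $x$. Hence $U$ is
generated by the single pair $(e_1,x)$. By the proof of
Proposition~\ref{prop_extension}(iii), we have $E(\alpha,U) \cong M$.

Now let $\iota$ be the trivial action of $B$ on $V$. Given $X$, define
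\[
W_w = \begin{cases}
0 & \text{if } k(w) = 0, \\
\langle e_1 \rangle & \text{if } k(w) = 1, \\
\langle e_1, e_2 \rangle & \text{if } w = c^i x c^n x c^j \text{ with } n \in X, \\
\langle e_1, e_3 \rangle & \text{if } w = c^i x c^n x c^j \text{ with } n \notin X, \\
V & \text{if } k(w) = 3.
\end{cases}
\]
If $u$ is a factor of $w$ then $W_u \subseteq W_w$, so $W$ is admissible for
$\iota$. Put $N_X = E(\iota,W)$. Since
\[
|W_w| = 2^{k(w)} = |U_w|
\]
for every $w$, part (i) follows from Proposition~\ref{prop_extension}(ii).

Suppose that $W$ is generated by finitely many pairs $(v_i,w_i)$. Since the
action is trivial, $W_w$ is then spanned by those $v_i$ for which $w_i$ is a
factor of $w$. Take $w = x c^n x$ with $n$ greater than the length of every
$w_i$. Each $w_i$ which is a factor of $w$ contains at most one $x$, so the
corresponding $v_i$ lies in $\langle e_1 \rangle$. But $W_w$ has dimension $2$.
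This contradiction and Proposition~\ref{prop_extension}(iii) give (ii).

Finally, $W_w$ can be computed from $w$ and $X$, so the word problem for $N_X$
reduces to $X$. Conversely, $(e_2, xc^nx)$ and $(0, xc^nx)$ represent the same
element exactly if $n \in X$. This gives (iii). The last assertion holds because
there are $2^{\aleph_0}$ degrees.
\end{proof}

By Corollary~\ref{cor_leftcanc} and its dual, a monoid satisfying (i) and (ii)
can be neither left nor right cancellative.

A group acting properly and cocompactly by isometries on a simply connected
geodesic space is finitely presented. Our examples show that the corresponding
addition to the \v{S}varc-Milnor Lemma for monoids
\cite[Theorem~4.1]{GK_svarc} is false, even for trees. We use the terminology
for actions from that paper.

\begin{corollary}\label{cor_tree}
The monoids $M$ and $N_X$ of Theorem~\ref{thm_main} all act idealistically,
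outward properly and coboundedly by isometric embeddings on the continuous
Cayley graph of the free monoid of rank $2$.
\end{corollary}
\begin{proof}
The free monoid $B$ has such an action, which is idealistic at the identity
\cite[Proposition~3.2]{GK_svarc}. Let $E$ be one of our monoids, acting through
the projection $\pi : E \to B$. The action is by isometric embeddings. It is
cobounded because $\pi$ is surjective, and outward proper because $\pi$ has
finite fibres. If $d(\pi(m),\pi(n)) < \infty$ then $d(m,n) < \infty$ by
Proposition~\ref{prop_extension}(i), so $nE \subseteq mE$. Hence the action is
idealistic.
\end{proof}

The construction also shows that the failure of invariance is widespread.

\begin{corollary}\label{cor_ideal}
Let $B$ be a finitely generated monoid with a two-sided ideal which is not
finitely generated as an ideal. Then $B$ is both left and right quasi-isometric
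to a finitely generated monoid which is not finitely presented.
\end{corollary}
\begin{proof}
Let $I$ be such an ideal, and let $B$ act trivially on $V = \mathbb{Z}/2$. Put
$W_b = V$ for $b \in I$, and $W_b = 0$ otherwise. This family is admissible. It
is not generated by a finite set, since a family so generated is non-zero only
on a finitely generated ideal. Now apply parts (i) and (iii) of
Proposition~\ref{prop_extension}.
\end{proof}

This applies to every free monoid of finite rank at least $2$: take the ideal
generated by the words $xc^nx$, for two distinct letters $c$ and $x$. By
\cite[Corollary~4.5]{GK_svarc}, the free product of a free monoid of rank $r$
and a finite group $G$ is quasi-isometric to the free monoid of rank $r|G|$. So
whenever $r|G| \geq 2$, its quasi-isometry class contains monoids with no finite
presentation.

\end{document}
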